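\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{The exact modulus of the Atkin--O'Brien partition congruences for every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Garvan and Shomanov proved the conjecture of Atkin and O'Brien that the generating function of $p((13^\alpha N+1)/24)$ is a Hecke eigenform modulo $13^\alpha$. We replace $13$ by an arbitrary prime $\ell\ge5$ and determine, for every $\alpha\ge1$, the largest power of $\ell$ modulo which this holds.

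\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. For instance, $3=2+1=1+1+1$, so $p(3)=3$. Put $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. Euler's generating function then reads
\[
\frac1{\eta(\tau)}=\sum_N P(N)q^{N/24},
\]
where $P(24n-1)=p(n)$ for integers $n\ge0$, and $P(N)=0$ for all other $N$.

Let $\ell,p\ge5$ be distinct primes and let $\alpha\ge1$. We ask for a constant $k\in\Z_\ell$ such that, for all $N$,
\begin{multline}\label{main}
P(p^2\ell^\alpha N)-\left\{k-\leg{-3\ell^\alpha N}{p}p^{-2}\right\}P(\ell^\alpha N)\\
+p^{-3}P\left(\frac{\ell^\alpha N}{p^2}\right)\equiv0\pmod{\ell^m}.
\end{multline}
Let $m_\ell(\alpha)$ be the largest $m$ for which such a constant exists for every $p$. The following result was conjectured by Atkin and O'Brien \cite{AOB} and proved in \cite{GS}.

\begin{theorem}[Garvan--Shomanov]
For all $\alpha\ge1$ we have $m_{13}(\alpha)\ge\alpha$.
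\end{theorem}

Congruences of this kind for other primes go back to Atkin \cite{At68}. Folsom, Kent and Ono \cite{FKO} showed that $m_\ell(\alpha)\to\infty$ for $\ell\le31$, and the work of Boylan and Webb \cite{BW} gives $m_\ell(\alpha)\ge\lceil\alpha/2\rceil$ for these primes. For $\ell=5,7,11$, the congruences of Watson \cite{Wat} and Atkin \cite{At67} make \eqref{main} trivial for $m=\alpha$, $\lfloor\alpha/2\rfloor+1$, $\alpha$ respectively. Lovejoy and Ono \cite{LO} and Jameson \cite{Ja} gained one further power of $\ell$. We determine $m_\ell(\alpha)$ in all cases.

\begin{theorem}\label{thm}
For every prime $\ell\ge5$ and every $\alpha\ge1$,
\[
m_\ell(\alpha)=
\begin{cases}
\lfloor 7\alpha/2\rfloor+2&\text{if }\ell=5,\\
2\alpha&\text{if }\ell=7,\\
\lfloor 3\alpha/2\rfloor+1&\text{if }\ell=11,\\
\alpha&\text{if }\ell=13,17,19,23,\\
\lceil\alpha/2\rceil&\text{if }\ell=29,31,\\
0&\text{if }\ell\ge37.
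\end{cases}
\]
For $m=m_\ell(\alpha)+1$, no constant $k$ satisfies \eqref{main} when $p=5$ (when $p=7$ if $\ell=5$). For $13\le\ell\le31$ and $m=m_\ell(\alpha)$, the constant $k$ can be chosen independently of $\alpha$.
\end{theorem}

In particular, the Atkin--O'Brien conjecture with $13$ replaced by $\ell$ is true if and only if $\ell\le23$. Taking $N=pn$ gives the following.

\begin{corollary}
For distinct primes $\ell,p\ge5$ and $\alpha\ge1$ there is a constant $k$ such that, whenever $p\nmid n$,
\[
p\left(\frac{\ell^\alpha p^3n+1}{24}\right)\equiv k\,p\left(\frac{\ell^\alpha pn+1}{24}\right)\pmod{\ell^{m_\ell(\alpha)}}.
\]
\end{corollary}

For $\ell\ge37$ a Hecke relation of higher order takes the place of \eqref{main}; see Proposition~\ref{lower}.

Calegari (see \cite{Ca} and the appendix of \cite{FKO}) explained congruences of this type by the ordinary projector and the slopes of $U_{\ell^2}$. Wang \cite{Wang} developed this into a general theory of divisibility and of recurrences in $U_{\ell^2}$, including the optimality of such recurrences. Our proof of the congruences for $13\le\ell\le31$ uses the ordinary projector in the same way. The main work lies in the large exponents for $\ell=5,7,11$ and in the upper bounds for all $\ell$.

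For $\ell\le11$ we estimate $2\times2$ minors, as in \cite{AOB,GS}. The upper bounds for $\ell\ge11$ rest on a formula for the leading terms of $U_\ell$ at the supersingular points (Proposition~\ref{key}). It extends to higher powers of $\ell$ the $\theta$-operator argument used modulo $\ell$ by Serre \cite{Se}, Kiming and Olsson \cite{KO}, and Ahlgren and Boylan \cite{AB}.

\section{Preliminaries}

Fix a prime $\ell\ge5$ and let $\pi$ be the $\ell$-adic valuation. For a series, $\pi$ is the least valuation of a coefficient. Let $V$ be the substitution $q\mapsto q^\ell$ and let $\theta=q\,d/dq$. The operators $U$ and $T_{p^2}$ act on $\sum a(N)q^{N/24}$ by replacing $a(N)$ with
\[
a(\ell N)\qquad\text{and}\qquad a(p^2N)+\leg{-3N}{p}p^{-2}a(N)+p^{-3}a(N/p^2).
\]
The second is the Hecke operator on the space $\eta^{-1}\mathbb C[j]$ of weakly holomorphic forms of weight $-1/2$ with the multiplier of $\eta^{-1}$. It therefore preserves $\eta^{-1}\Z_\ell[j]$, and
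\[
f_p=\eta\cdot(\eta^{-1}|T_{p^2})
\]
is a polynomial in $j$ of degree $(p^2-1)/24$ with leading coefficient $p^{-3}$.

Put $\varphi=\eta(\ell^2\tau)/\eta(\tau)$ and $f|D=(\varphi f)|U$. Define
\[
L_0(f)=f,\qquad L_{2\alpha+1}(f)=L_{2\alpha}(f)|D,\qquad L_{2\alpha+2}(f)=L_{2\alpha+1}(f)|U.
\]
Then $L_\alpha(f)$ is $(f/\eta)|U^\alpha$ multiplied by $\eta(\ell\tau)$ for odd $\alpha$, and by $\eta(\tau)$ for even $\alpha$. So \eqref{main} is equivalent to
\begin{equation}\label{equiv}
L_\alpha(f_p-k)\equiv0\pmod{\ell^m}.
\end{equation}
Suppose that $f/\eta$ has no term $q^{N/24}$ with $N<0$ and $\ell\mid N$, as will always be the case. Then $L_\alpha(f)=O(q)$ for $\alpha\ge1$, and $L_\alpha(f)=O(q^\delta)$ for odd $\alpha$, where $\delta=\lceil\ell/24\rceil$.

Let $\F=\overline{\F}_\ell$. We write $M_w^!$, $M_w$, $S_w$ for the weakly holomorphic, holomorphic and cuspidal forms of level one and weight $w$ over $\F$. A bar denotes reduction modulo $\ell$. Let $A=\bar E_{\ell-1}$ and $B=\bar E_{\ell+1}$. Recall from \cite{Se,Ka} that $A$ has $q$-expansion $1$, that its zeros are simple and are the supersingular points, and that $A$ and $B$ are coprime. Let $\partial$ be the derivation with $\partial E_4=-4E_6$ and $\partial E_6=-6E_4^2$. Then $B=\partial A$, and in weight $w$
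\begin{equation}\label{theta}
12\,\theta f=\partial f+wBf/A.
\end{equation}
Thus $\theta$ raises weights by $2$ if poles are allowed at the zeros of $A$.

Let $W$ be the ring of Witt vectors of $\F$, with Frobenius $\sigma$. Choose a monic lift $S\in\Z_\ell[j]$ of the supersingular polynomial that has $0$ and $1728$ as roots whenever these are supersingular. The ring $\cA$ of $\ell$-adic modular functions is the $\ell$-adic completion of $W[j,1/S]$. An element is divisible by $\ell^m$ in $\cA$ if and only if its $q$-expansion is.

For a root $s$ of $S$, let $e=3,2,1$ according as $s=0$, $s=1728$, or neither. A \emph{parameter} at $s$ is a unit multiple $x$ of $(j-s)^{1/e}$ in $W[[(j-s)^{1/e}]]$. Then $W[[x]]$ is the deformation ring of the supersingular curve. Each $f\in\cA$ has an expansion in
\[
\cE=\Bigl\{\sum_{n\in\Z}a_nx^n:\ a_n\in W,\ a_n\to0\text{ as }n\to-\infty\Bigr\}.
\]
Since $\theta j=-E_4^2E_6/\Delta$, the local form $\theta x=\theta j/j'(x)$ has neither a zero nor a pole. We expand forms of weight $2n$ over $\F$ as Laurent series in $x$ times $(\theta x)^n$.

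Let $\cR_t\subset\cE$ be the subring defined by $\pi(a_{-n})\ge tn$ for $n>0$. It does not depend on the parameter and is stable under $x\,d/dx$. We use three of these rings, all complete and local:
\begin{itemize}
\item $\cR=\cR_{1/(\ell+1)}$ consists of the power series in $x$ and $z=\ell/x^{\ell+1}$;
\item $\cR_{1/2}$ consists of the power series in $x$ and $\ell/x^2=x^{\ell-1}z$;
\item $\cR'=\cR_{\ell/(\ell+1)}$ consists of the power series in $x$, $\ell/x$ and $\ell^\ell/x^{\ell+1}$.
\end{itemize}
In particular, $\cR'\subset W[[x]]+x^\ell\cR$. For $\nu\ge0$, let $\Lambda_\nu$ be the set of $f\in\cA$ whose expansion at every $s$ lies in $x^{-\nu}\cR_{1/2}$. If $f\in\Lambda_\nu$ and $f=O(q)$, then $\bar f\in A^{-\nu}S_{\nu(\ell-1)}$.

\section{Results of Katz, Mazur, Watson and Yang}

We need three known results. Part (i) of the first is in \cite[Chapter 3]{Ka}, which builds on work of Deligne, Dwork and Tate. Part (ii) is \cite[Theorem 13.4.7]{KM} together with the regularity of the moduli problem $\Gamma_0(\ell)$.

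\begin{theorem}[Katz, Katz--Mazur]\label{katz}
\textup{(i)} The operator $V$ acts on $\cA$ as division by the canonical subgroup, and $\psi=\Delta(\ell\tau)/\Delta(\tau)$ lies in $\cA$. The ring $\cA$ is free of rank $\ell$ over $\cA|V$, and the trace of $f$ is $\ell f|U|V$.

\textup{(ii)} Let $x$ be a parameter at $s$ and let $y$ be the conjugate parameter at $s^\sigma$. The deformation ring of the Frobenius isogeny is the quotient of $W[[x,y]]$ by a relation
\[
(y-x^\ell)(x-w_1y^\ell)=\ell w_0,\qquad w_0,w_1\in W[[x,y]]^\times.
\]
\end{theorem}

\begin{lemma}[Watson]\label{watson}
Let $\ell=5$ or $7$ and $g=(\eta(\ell\tau)/\eta(\tau))^{24/(\ell-1)}$. For $i\in\Z$ we have finite sums $g^i|U=\sum c_{i,n}g^n$ and $g^i|D=\sum d_{i,n}g^n$ with integer coefficients, and
\begin{align*}
\pi(c_{i,n})&\ge(5n-i-2)/2,&\pi(d_{i,n})&\ge(5n-i-3)/2&&(\ell=5),\\
\pi(c_{i,n})&\ge(7n-i-4)/4,&\pi(d_{i,n})&\ge(7n-i-6)/4&&(\ell=7).
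\end{align*}
\end{lemma}

\begin{proof}
We recall the argument because we need negative $i$. With $G=g|V$, the modular equations of \cite{Wat} are
\begin{align*}
\varphi^5={}&G(1+5\varphi+15\varphi^2+25\varphi^3+25\varphi^4),\\
\varphi^7={}&G(7\varphi^4+35\varphi^5+49\varphi^6)\\
&+G^2(1+7\varphi+21\varphi^2+49\varphi^3+147\varphi^4+343\varphi^5+343\varphi^6).
\end{align*}
Give $G$ the Gauss valuation $-5/2$, respectively $-7/4$. Then all roots have valuation $-1/2$. Their $i$th power sum $\ell\varphi^i|U|V$ therefore has valuation at least $-i/2$. Now use $g=G^{-1}\varphi^{24/(\ell-1)}$.
\end{proof}

\begin{theorem}[Yang \cite{Ya}]\label{yang}
Let $0<r<24$ be prime to $6$ and let $w\ge0$ be even. For the Hecke operators at the primes $\ge5$, the space $\eta^rM_w(\mathrm{SL}_2(\Z))$ is isomorphic to the twist by $\leg{12}{\cdot}$ of the space of newforms of weight $r+2w-1$ on $\Gamma_0(6)$ with Atkin--Lehner signs $-\leg8r$ at $2$ and $-\leg{12}r$ at $3$.
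\end{theorem}

\section{Expansions at the Supersingular Points}

\begin{lemma}\label{frob}
The parameter $x$ at $s$ can be chosen so that the following holds. The expansion of $f|V$ at $s$ is obtained from that of $f$ at $s^\sigma$ by substituting
\[
y=x^\ell+\ell u/x=x^\ell(1+zu),
\]
where $u\in\cR'^\times$ and $u\equiv\beta\pmod{x^\ell\cR}$ for some $\beta\in W^\times$. Moreover $y'/\ell=u_1/x^2$, where $u_1\in\cR'^\times$ and $u_1\equiv-\beta\pmod{x^\ell\cR}$.
\end{lemma}

\begin{proof}
Start with any parameter. The relation in Theorem~\ref{katz}(ii) becomes $u=w_0/(1-w_1y^\ell/x)$. For $u\in\cR'$, both $y$ and $y^\ell/x$ lie in the maximal ideal of $\cR'$. The right side is an $\ell$-adic contraction of the closed subset $\cR'$ of $\cE$, so there is a solution $u\in\cR'^\times$. It defines an isogeny over $\cE$ that lifts Frobenius, and hence it gives $V$.

Since $y\in x^\ell\cR$, we have $u\equiv w_0(x,0)\pmod{x^\ell\cR}$. Put $\beta=w_0(0,0)$ and pass to the parameter $\lambda(x)=\beta x/w_0(x,0)$. We have
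\begin{align*}
\lambda^\sigma(y)-\lambda^\sigma(x^\ell)&\in(\ell u/x)(1+x^\ell\cR),\\
\lambda^\sigma(x^\ell)-\lambda(x)^\ell&\in\ell x^\ell W[[x]].
\end{align*}
So the new $u$ is congruent to $u\lambda(x)/x\equiv\beta$. Finally, $u_1=x^{\ell+1}-u+xu'$.
\end{proof}

From now on $x$ is chosen in this way.

\begin{lemma}\label{phi}
We have $\varphi\in\cA$ and $\bar\varphi=\Delta^{(\ell^2-1)/24}/A^{(\ell+1)/2}$. At each $s$, the series $x^{(\ell+1)/2}\varphi$ is a unit of $\cR$, and
\[
x^{(\ell+1)/2}\varphi\equiv\omega_0(x)\,\omega_1(xz,z)\,(1+\beta z)^{-1/2}\pmod{(x^\ell,z^\ell)\cR}
\]
for unit power series $\omega_0,\omega_1$ over $W$ with $\omega_1(0,z)=1$.
\end{lemma}

\begin{proof}
The first assertion follows from $\varphi^{24}=\psi\cdot\psi|V$ and Hensel's lemma. Next, $\Delta=(\theta j)^6/(j^4(j-1728)^3)$, and $\mu(x)=j'(x)^6/(j^4(j-1728)^3)$ is a unit of $W[[x]]$. Since $\theta(j|V)=\ell(\theta j)|V$, we get
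\[
\psi=\frac{\mu^\sigma(y)}{\mu(x)}\left(\frac{y'}\ell\right)^6=x^{-12}\psi_0(x),\qquad\psi_0\in\cR'^\times.
\]
Hence $x^{12(\ell+1)}\varphi^{24}=(1+zu)^{-12}\psi_0(x)\psi_0^\sigma(y)$. Modulo $x^\ell\cR$, the factor $\psi_0(x)$ is a power series in $x$. The factor $\psi_0^\sigma(y)$ is a power series in $y\in x^\ell\cR$, in $\ell^\ell/y^{\ell+1}\in z^\ell\cR$, and in $\ell/y=xz/(1+zu)$. Now take $24$th roots.
\end{proof}

In the rest of this section, $\epsilon\in\{0,1\}$ and $f\in\Lambda_\nu$. We put
\[
b=\nu+\epsilon\,\frac{\ell+1}2,\qquad h=(\varphi^\epsilon f)|U,\qquad \Phi=\overline{\varphi^\epsilon f}.
\]
Let $\sum_{n\ge-b}\Phi_nx^n$ be the expansion of $\Phi$ at $s$, and let $\sum h_ny^n$ be the expansion of $h$ at $s^\sigma$. Part (a) below is a form of the estimate of Dwork and Katz \cite[\S3.11]{Ka}; for $\ell=13$ it is the bound of \cite{AOB}. Part (b) gives the leading term.

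\begin{proposition}\label{key}
Let $r\ge1$.

\textup{(a)} We have $\pi(h_{-r})\ge r-1-\lfloor(r+b)/(\ell+1)\rfloor$.

\textup{(b)} If $r+b<\ell-1$ and $\Phi_1=\dots=\Phi_{r-1}=0$, then
\[
\ell^{1-r}h_{-r}\equiv-\binom{r-1-\epsilon/2}{r-1}\beta^r\,\Phi_r\pmod\ell.
\]
\end{proposition}

\begin{proof}
The trace in Theorem~\ref{katz}(i) is compatible with expansion in $\cE$, because $1,j,\dots,j^{\ell-1}$ is a basis in both cases. Residues are invariant under the trace. Hence $h_{-r}$ is the residue of $\varphi^\epsilon f\,y^{r-1}dy/\ell$, which is the coefficient of $x^{1-\ell(r-1)}$ in
\begin{equation}\label{res}
\varphi^\epsilon f\,(1+zu)^{r-1}u_1\in x^{-b}\cR.
\end{equation}
A monomial $x^az^i$ contributes $\ell^i$ if $a=r+(\ell+1)(i-r+1)$, and nothing otherwise. Since $a\ge-b$, this proves (a).

In (b), only the monomial $x^rz^{r-1}$ contributes modulo $\ell^r$. It does not occur in $x^{-b}(x^{\ell-1},z^\ell)$. Modulo these terms, \eqref{res} equals
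\[
-\beta\,\tilde\Phi(x)\,\omega_1(xz,z)^\epsilon(1+\beta z)^{r-1-\epsilon/2},
\]
where $\tilde\Phi\in x^{-b}W[[x]]$ and $\tilde\Phi_n$ reduces to $\Phi_n$ for $n\le r$. The nonconstant terms of $\omega_1$ only bring in $\Phi_1,\dots,\Phi_{r-1}$, which vanish.
\end{proof}

We now work modulo $\ell$ and put $\xi=\theta x/x$. The congruence $\ell^{-1}\theta(j|V)\equiv(\theta j)^\ell$ gives $y'/\ell=(\theta x)^{\ell-1}/A^2$. By Lemma~\ref{frob},
\begin{equation}\label{xi}
\xi^{\ell-1}=-\beta A^2x^{-\ell-1}\bigl(1+O(x^\ell)\bigr).
\end{equation}
Since $\theta A=0$, logarithmic differentiation gives $\theta\xi=\xi^2(1+O(x^\ell))$. By induction,
\begin{equation}\label{iter}
\theta^i\Phi=\xi^i\Bigl(\sum_n n(n+1)\cdots(n+i-1)\Phi_nx^n+O(x^{\ell-b})\Bigr).
\end{equation}

Call $h$ \emph{$r$-small} if $h\equiv0\pmod{\ell^{r-1}}$ and the reduction of $\ell^{1-r}h$ has poles of order less than $r$ at all supersingular points. For example, $h$ is $r$-small if $h\equiv0\pmod{\ell^r}$.

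\begin{corollary}\label{drop}
Suppose that $r\ge\max(\nu,1)$, that $r+b<\ell-1$, and that $h$ is $r$-small. Then $\Phi_1=\dots=\Phi_r=0$ at every $s$, and $\eta^\epsilon\theta^{b+1}(\bar f/\eta^\epsilon)$ is the $q$-expansion of an element of $M^!_w$, where
\[
w=2b+2-(r-\nu)(\ell-1).
\]
\end{corollary}

\begin{proof}
We have $\ell^n\mid h_{-n}$ for $1\le n\le r$, and the binomial coefficients in Proposition~\ref{key}(b) are units. So $\Phi_1,\dots,\Phi_r$ vanish in turn. By \eqref{iter}, $\theta^{b+1}\Phi=O(x^{r-b})$. Hence the form $\bar\varphi^{-\epsilon}\theta^{b+1}\Phi$ of weight $2b+2$ is divisible by $A^{r-\nu}$. It has the stated expansion because $\theta\eta(\ell^2\tau)\equiv0$.
\end{proof}

\begin{corollary}\label{Uinj}
Let $\ell\ge11$, $1\le\nu\le3$, $f\in\Lambda_\nu$ and $f=O(q)$. If $f|U$ is $\nu$-small, then $\bar f=0$.
\end{corollary}

\begin{proof}
We get $\theta^{\nu+1}\bar f\in S_{2\nu+2}=0$, so $\bar f$ is an $\ell$th power. Its poles have order less than $\ell$, so it is constant, and hence zero.
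\end{proof}

\section{Proof of the Theorem}

\subsection{The congruences for $\ell\ge13$}

Let $\cV$ be the space of elements of $A^{-1}S_{\ell-1}$ that are $O(q^\delta)$. Its dimension is $d=\lfloor\ell/12\rfloor-\lfloor\ell/24\rfloor$. Thus $d=1$ for $13\le\ell\le31$.

\begin{lemma}\label{stable}
Let $\ell\ge13$ and $f\in\Lambda_2$, and let $h$ be $f|U$ or $f|D$. Then $h\in\Lambda_1$. If $\bar h=0$, then $h/\ell\in\Lambda_2$.
\end{lemma}

\begin{proof}
Proposition~\ref{key}(a) gives $\pi(h_{-r})\ge r-1-\lfloor(r+9)/14\rfloor\ge r/2$ for $r\ge2$.
\end{proof}

\begin{lemma}\label{bij}
For $\ell\ge13$, the map $f\mapsto f|U|D$ is bijective on $\cV$.
\end{lemma}

\begin{proof}
Division by $\eta^\ell$ identifies $\cV$ with $\eta^{24\delta-\ell}M_{\ell-1-12\delta}$. Our map becomes $U^2$, which is the reduction of the Hecke operator at $\ell$ in weight $(\ell-2)/2$. Suppose it is not bijective. By Theorem~\ref{yang} there is a newform $\phi=\sum a_nq^n$ of weight $\ell-3$ and level $6$ such that, modulo a prime above $\ell$,
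\[
a_\ell\equiv0,\qquad a_2=\leg2\ell2^{(\ell-5)/2}\equiv\frac14,\qquad a_3=\leg3\ell3^{(\ell-5)/2}\equiv\frac19.
\]
A mod $\ell$ cuspidal eigenform of weight $3\le w\le\ell-1$ with $a_\ell=0$ is sent by $\theta^{\ell+1-w}$ to a form of filtration $\ell+3-w$ \cite[Proposition 3.3]{Ed}. So
\[
\theta^4\phi\equiv q+4q^2+9q^3+16q^4+\cdots
\]
is a cusp form of weight $6$ on $\Gamma_0(6)$. That space has a basis beginning
\[
q-6q^2+9q^3+4q^4,\qquad q^2-6q^4,\qquad q+4q^2-9q^3+16q^4.
\]
The coefficients of its elements thus satisfy $a_4+4a_3+6a_2-4a_1=0$. For $\theta^4\phi$ this reads $72\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
Let $\ell\ge13$ and $p\nmid6\ell$. There is a monic polynomial $Q$ of degree $d$ over $\Z_\ell$ such that, for all $\alpha\ge1$,
\[
\eta^{-1}|Q(T_{p^2})|U^\alpha\equiv0\pmod{\ell^{\lceil\alpha/2\rceil}}.
\]
If $\ell\le23$, this holds modulo $\ell^\alpha$.
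\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda_2\cap q^\delta\Z_\ell[[q]]$ and $Xf=f|U|D$. By Lemma~\ref{stable}, $X$ acts on $\Lambda$, and its image in $\Lambda/\ell\Lambda$ has dimension at most $d$. Hence the projector $\lim X^{n!}$ exists, and its image is free of rank at most $d$.

Let $\mathcal M=\eta^{-1}|\Z_\ell[T_{p^2}]$, and let $\mathcal N$ consist of those $F\in\mathcal M$ with $F|U^\alpha\to0$. Then $\mathcal N$ is stable under $T_{p^2}$, and it contains every $F$ for which the projector kills $L_1(\eta F)\in\Lambda$. So $\mathcal M/\mathcal N$ is generated by $d$ elements over $\Z_\ell$. The Cayley--Hamilton theorem gives $Q$ with $F=\eta^{-1}|Q(T_{p^2})\in\mathcal N$.

Put $f=\eta F\in\Lambda_0$. Suppose that $L_{\alpha-1}(f)\in\ell^m\Lambda_2$, and put $h=L_\alpha(f)/\ell^m$. Then $\bar h\in A^{-1}S_{\ell-1}$, and $\bar h$ is killed by the subsequent alternating product of $U$ and $D$. If $\alpha$ is odd, then $\bar h\in\cV$, so $\bar h=0$ by Lemma~\ref{bij}. If $\ell\le23$, then $\cV=A^{-1}S_{\ell-1}$ and both $U$ and $D$ are bijective on it, so $\bar h=0$ for even $\alpha$ as well. Whenever $\bar h=0$, Lemma~\ref{stable} gives $L_\alpha(f)\in\ell^{m+1}\Lambda_2$. The result follows by induction.
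\end{proof}

For $13\le\ell\le31$ we have $Q(T)=T-k$. This proves the lower bounds in Theorem~\ref{thm} for these primes, with $k$ independent of $\alpha$.

\subsection{The primes $\ell\ge37$}

Let $\ell\ge13$, and write $125(f_5-k)=f=j-745-\gamma$ with $\gamma\in\Z_\ell$. Suppose that $L_\alpha(f)\equiv0\pmod\ell$ for some $\alpha\ge1$. By Lemma~\ref{bij}, $L_1(f)\equiv0\pmod\ell$. Corollary~\ref{drop} with $\nu=0$ and $r=1$ shows that $H_0=\eta\,(-24\theta)^{(\ell+3)/2}(\bar f/\eta)$ has weight $4$. Comparing the first two coefficients gives
\begin{equation}\label{H0}
H_0=E_4\bigl(625(j-985)-\gamma\bigr).
\end{equation}
The next coefficients of $q^{N/24}$ are as follows.
\[
\begin{array}{ccc}
\toprule
N&f/\eta&H_0/\eta\\ \midrule
23&196885-\gamma&625\cdot141205-241\gamma\\
47&21690645-2\gamma&625\cdot68373285-2402\gamma\\
71&886187500-3\gamma&625\cdot6514984300-9363\gamma\\
\bottomrule
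\end{array}
\]
The last column is congruent to $\chi_NN^2$ times the middle one, where $\chi_N=\leg{-N}\ell$. Cancel the factors $288$ and $770$ in the first row, $2016$ and $3410$ in the second, and $5760$ and $154$ in the third. We obtain the following congruences modulo $\ell$.
\begin{equation}\label{gamma}
\begin{array}{ccc}
\toprule
N&\chi_N=1&\chi_N=-1\\ \midrule
23&\gamma\equiv55205&\gamma\equiv249877\\
47&\gamma\equiv2570105&2\gamma\equiv26582973\\
71&\gamma\equiv68646875&159\gamma\equiv55448937500\\
\bottomrule
\end{array}
\end{equation}
The first row is valid for $\ell\ge13$, and all rows are valid for $\ell\ge37$.

Let $\ell\ge37$. If $\ell=47$, then $\chi_{23}=1$ and $\gamma\equiv27$. But then $625\cdot68373285-2402\gamma\equiv26\not\equiv0$, a contradiction. For $\ell\ne47$, eliminate $\gamma$ from the first two rows. Then $\ell$ divides
\[
\begin{array}{ll}
2^2\cdot3\cdot5^2\cdot83\cdot101&\text{if }(\chi_{23},\chi_{47})=(1,1),\\
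2^2\cdot17\cdot149\cdot229&\text{if }(\chi_{23},\chi_{47})=(-1,1),\\
13\cdot23\cdot29\cdot43\cdot71&\text{if }(\chi_{23},\chi_{47})=(1,-1),\\
17\cdot19\cdot23\cdot3511&\text{if }(\chi_{23},\chi_{47})=(-1,-1).
\end{array}
\]
Only $\ell=101,149,3511$ have the required symbols. For these, $\chi_{71}=1,-1,1$, and in the third row of \eqref{gamma} the right side minus the left side is $45,-20,2718$ respectively. This contradiction proves Theorem~\ref{thm} for $\ell\ge37$.

\subsection{Optimality for $13\le\ell\le31$}

Take $p=5$ and the constant $k$ of Proposition~\ref{lower}, and put $f_*=125(f_5-k)=j-745-\gamma$. For $\ell=13,17,19,23,29,31$, the first coefficient of $L_1(1)$ is $11,7,5,1,1255,1002$, which is prime to $\ell$. By Lemma~\ref{bij}, no $L_\alpha(1)$ vanishes modulo $\ell$. If \eqref{equiv} holds for one $\alpha$ with a constant $k'$, then it holds for all larger $\alpha$, and therefore $k'\equiv k\pmod{\ell^m}$. So it suffices to show that $\pi(L_\alpha(f_*))$ equals the exponent in Proposition~\ref{lower}.

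For $\ell\le23$ this follows by induction from Lemma~\ref{stable} and the next lemma.

\begin{lemma}
Let $13\le\ell\le23$. Then $f_*|D\not\equiv0\pmod{\ell^2}$. If $f\in\Lambda_2$, $f=O(q)$ and $\bar f\ne0$, then neither $f|U$ nor $f|D$ vanishes modulo $\ell^2$.
\end{lemma}

\begin{proof}
If $f_*|D\equiv0\pmod{\ell^2}$, then Corollary~\ref{drop} shows that $H_0$ is also the expansion of a form of weight $5-\ell$. It has a simple pole at infinity, so $\ell\le17$. For $\ell=13$ the form is $625E_4/\Delta$, which gives $\gamma\equiv8$. For $\ell=17$ it is $625/\Delta$, which gives $\gamma\equiv15$. But the first row of \eqref{gamma} gives $\gamma\equiv7$ and $\gamma\equiv11$ respectively.

The assertion about $f|U$ follows from Corollary~\ref{Uinj}. Suppose that $f|D\equiv0\pmod{\ell^2}$. Then $\Phi=\overline{\varphi f}$ has $\Phi_1=\Phi_2=0$, and \eqref{iter} gives
\[
\theta^{\ell-2}\Phi=\xi^{\ell-2}\bigl(a\,x^{(\ell-5)/2}+\cdots\bigr),\qquad a\in\F.
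\]
One more application of $\theta$ multiplies the first term by $-9\xi/2$, and so produces a pole of order $(\ell+3)/2$ unless $a=0$. Since $\Phi|U=0$, we have $\theta^{\ell-1}\Phi=A^2\Phi$, whose poles have order at most $(\ell+1)/2$. Hence $a=0$ at every $s$, and $\theta^{\ell-2}\Phi=\bar\varphi A\phi$ with $\phi\in S_{\ell-3}$. Here $\phi\ne0$ and $(\phi/\eta)|U=0$.

For $\ell=13,17$ we have $S_{\ell-3}=0$. For $\ell=19$, the coefficient of $q^{95/24}$ in $\eta^{23}E_4$ is $10975\not\equiv0$. For $\ell=23$, the coefficient of $q^{23/24}$ in $\eta^{23}E_4^2$ is $1$. In each case we have a contradiction.
\end{proof}

For $\ell=29,31$, Lemma~\ref{stable} and the next lemma show inductively that $\ell^{-n}L_{2n}(f_*)$ lies in $\Lambda_1$ and has nonzero reduction. It follows that $\pi(L_{2n-1}(f_*))=\pi(L_{2n}(f_*))=n$, as required.

\begin{lemma}
Let $\ell=29$ or $31$. Suppose that either $f=f_*$, or $f\in\Lambda_1\cap q\Z_\ell[[q]]$ with $\bar f\ne0$ and $f|D\equiv0\pmod\ell$. Then $f|D|U\not\equiv0\pmod{\ell^2}$.
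\end{lemma}

\begin{proof}
Put $\nu=0$ in the first case and $\nu=1$ in the second. Let $H_\nu$ be the form of weight $4+\nu(\ell+1)$ given by Corollary~\ref{drop} with $r=1$. We first determine it up to a nonzero constant. By \eqref{H0} and \eqref{gamma},
\[
H_0=E_4(j+18)\quad(\ell=29),\qquad H_0=E_4(j+2)\quad(\ell=31).
\]
For $\nu=1$ write $\bar f/\eta=q^{23/24}\sum a_nq^n$. The coefficients of $H_1/\eta$ are proportional to $a_n'=\leg{24n+23}\ell(24n+23)^3a_n$. The conditions $A\bar f\in S_{\ell-1}$ and $H_1\in S_{\ell+5}$ give
\begin{align*}
&a_2+10a_1+5a_0=0,\quad a_2'+21a_1'+19a_0'=0&&(\ell=29),\\
&a_2=15a_0+7a_1,\quad a_3=4a_0-a_1,\quad a_3'+9a_2'+20a_1'+5a_0'=0&&(\ell=31).
\end{align*}
Hence $a_1=22a_0$, respectively $a_1=8a_0$, with $a_0\neq0$. This gives
\[
H_1=E_4E_6\Delta^2(j-13)\quad(\ell=29),\qquad H_1=\Delta^3(j^2+11j+13)\quad(\ell=31).
\]

The reduction of $\ell^{-1}f|D$ is $K/A^2$, where $K\in S_{2\ell-2}$ has coefficients in $\F_\ell$ and $K=O(q^2)$. At a supersingular point, let $a$ and $t$ be the values of $A/x$ and $\theta x$. Then $B=12at$ by \eqref{theta} and $\theta A=0$, and $t^{\ell-1}=-\beta a^2$ by \eqref{xi}. Apply Proposition~\ref{key}(b) with $r=2$, and note that $(K/A^2)|V=(K/A^2)^\ell$. Together with \eqref{iter}, this gives at that point
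\[
K^\ell=-\tfrac12\beta^2a^{2\ell}\Phi_2,\qquad t^{b+1}\Phi_2=C_1\Delta^{(\ell^2-1)/24}a^{1-b}H_\nu.
\]
Here $b=\nu+(\ell+1)/2$, and $C_1\ne0$ does not depend on the point. Eliminating $\Phi_2$ and $\beta$, we find a constant $C_2\ne0$ with
\begin{equation}\label{K}
K^\ell\equiv C_2\,B^{2\ell-3-b}\Delta^{(\ell^2-1)/24}H_\nu\pmod A.
\end{equation}

Counting dimensions shows that $M_{2\ell-2}=AM_{\ell-1}\oplus BM_{\ell-3}$. So $K\equiv BK_0\pmod A$ with $K_0\in M_{\ell-3}$ defined over $\F_\ell$. By \eqref{theta}, the function $K/A^2+4\theta(K_0/A)$ lies in $A^{-1}S_{\ell-1}$.

Suppose now that $K|U=0$. Then this function is killed by $U$, and it vanishes by Corollary~\ref{Uinj}. Since $K=O(q^2)$, the coefficient of $q$ in $K_0$ is zero. For $\ell=29$ this means that $K_0$ is a multiple of $Z=E_4^5E_6$. For $\ell=31$ it means that $K_0$ is a combination of $Z=E_4\Delta^2$ and $(j^2-6j)Z$. We have
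\begin{align*}
A&=E_4(E_4^3-2\Delta)(E_4^3-25\Delta)&&(\ell=29),\\
A&=E_6(E_4^3-2\Delta)(E_4^3-4\Delta)&&(\ell=31).
\end{align*}
In both cases $K_0/Z$ takes the same value at the two supersingular points with $j\ne0,1728$. Represent these points by pairs $(E_4,E_6)\in\F_\ell^2$, so that $K_0^\ell=K_0$ there. By \eqref{K}, the quantity
\[
R_\nu=B^{(\ell-7)/2-\nu}\Delta^{(\ell^2-1)/24}H_\nu/Z
\]
must then be the same at both points. The following table shows that it is not.
\[
\begin{array}{ccccccccccc}
\toprule
\ell&j&E_4&E_6&\Delta&B&Z&H_0&H_1&R_0&R_1\\ \midrule
29&2&28&15&14&11&14&9&5&15&28\\
29&25&26&5&14&17&3&16&13&14&6\\ \midrule
31&2&20&14&1&24&20&18&8&2&23\\
31&4&17&18&27&17&24&9&9&24&16\\
\bottomrule
\end{array}
\]
Hence $K|U\ne0$.
\end{proof}

\subsection{The primes $5$, $7$ and $11$}

We expand in functions $e_1,e_2,\dots$. For $\ell=5,7$ let $e_n=g^n$. For $\ell=11$ take the functions $(j-1728)^{-i}$ and $j^{-i}$, $i\ge1$. They have poles of order $2i$ and $3i$ in the local parameters, and we arrange them by increasing order $r_n$. Thus $e_1=1/(j-1728)$, $e_2=1/j$, and $(r_n)=(2,3,4,6,6,\dots)$. In all three cases, the valuation of a series is the least valuation of its coordinates.

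Write $e_i|U=\sum c_{i,n}e_n$ and $e_i|D=\sum d_{i,n}e_n$, and put $C=(c_{i,n})$ and $C'=(d_{i,n})$. Let $Y_\alpha$ be the matrix whose two rows are the coordinates of $L_\alpha(1)$ and $L_\alpha(f_p)$. Then $Y_\alpha=Y_1CC'CC'\cdots$, with $\alpha$ factors in all. We shall prove that
\begin{equation}\label{bounds}
\pi((Y_1)_{i,n})\ge\kappa_n^0,\qquad\pi(c_{i,n})\ge\kappa_n-\rho_i,\qquad\pi(d_{i,n})\ge\kappa_n'-\rho_i'
\end{equation}
for the sequences below. Each entry lists the terms for $n=1$, $n=2$ and $n\ge3$, and $r=r_n$.
\[
\begin{array}{clll}
\toprule
&\ell=5&\ell=7&\ell=11\\ \midrule
\kappa^0&1,\ 5,\ 2n+1&1,\ 2,\ (7n-6)/4&1,\ 2,\ r-1-\lfloor r/6\rfloor\\
\kappa&1,\ 4,\ 2n&1,\ 2,\ (7n-6)/4&1,\ 2,\ r-1-\lfloor r/6\rfloor\\
\rho&0,\ 0,\ n-2&0,\ 0,\ (n+1)/4&0,\ 0,\ \lfloor r/6\rfloor\\
\kappa'&1,\ 4,\ 2n&0,\ 2,\ (7n-8)/4&1,\ 3/2,\ 3r/4-1\\
\rho'&0,\ 1,\ n-1&0,\ 0,\ (n+1)/4&0,\ 1/2,\ r/4\\
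\bottomrule
\end{array}
\]
Call one of the three matrices \emph{sharp} if its leading minors of orders $1$ and $2$ attain the lower bounds implied by \eqref{bounds}. Since $p(4)=5$, $p(5)=7$ and $p(6)=11$, the first bound in \eqref{bounds} forces $\pi((Y_1)_{1,1})=1$.

\begin{lemma}\label{minors}
Assume \eqref{bounds}, and assume that $C$ and $C'$ are sharp. Put $m(1)=\kappa_2^0$, and let $m(\alpha+1)-m(\alpha)$ be $\kappa_2-\rho_2$ for odd $\alpha$ and $\kappa_2'-\rho_2'$ for even $\alpha$. Then \eqref{equiv} has a solution $k$ for $m=m(\alpha)$. If $Y_1$ is sharp, it has none for $m=m(\alpha)+1$.
\end{lemma}

\begin{proof}
Expand a minor of $Y_\alpha$ by the Cauchy--Binet formula, as a sum over chains of index sets. The sequences $\kappa^0,\kappa,\kappa'$ are nondecreasing. Each of the sequences $w=\kappa^0-\rho$, $\kappa-\rho'$, $\kappa'-\rho$ satisfies $w_1<w_2<\inf_{n\ge3}w_n$. So the bound for a term is smallest when all index sets are initial segments, and it is strictly larger if some intermediate set is not.

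For minors of order $1$, this shows that $v=\pi((Y_\alpha)_{1,1})$ is the least valuation of an entry of $Y_\alpha$. For minors of order $2$, it gives the lower bound $v+m(\alpha)$, with equality for the leading minor if $Y_1$ is sharp. Thus $k=(Y_\alpha)_{2,1}/(Y_\alpha)_{1,1}$ is a solution. Conversely, \eqref{equiv} makes every minor of order $2$ divisible by $\ell^{v+m}$.
\end{proof}

The numbers $m(\alpha)$ are $\lfloor7\alpha/2\rfloor+2$, $2\alpha$ and $\lfloor3\alpha/2\rfloor+1$. It remains to prove \eqref{bounds} and the sharpness of $C$, of $C'$, and of $Y_1$ for the prime $p$ named in Theorem~\ref{thm}.

\medskip
\noindent\emph{The cases $\ell=5,7$.} Comparing coefficients of $q$ and $q^2$ gives the leading blocks of $C$ and $C'$:
\begin{align*}
&\begin{pmatrix}63\cdot5&52\cdot5^4\\104\cdot5&819\cdot5^4\end{pmatrix},&&
\begin{pmatrix}28\cdot5&49\cdot5^4\\104&364\cdot5^4\end{pmatrix}&&(\ell=5),\\
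&\begin{pmatrix}82\cdot7&176\cdot7^3\\352\cdot7&48758\cdot7^2\end{pmatrix},&&
\begin{pmatrix}190&1265\cdot7^2\\255&17118\cdot7^2\end{pmatrix}&&(\ell=7).
\end{align*}
These entries satisfy \eqref{bounds}, and the determinants have valuations $5,4$ and $3,2$. The other entries satisfy \eqref{bounds} by Lemma~\ref{watson}, since valuations are integers. So $C$ and $C'$ are sharp.

For $\ell=5$ we have $j=(1+250g+3125g^2)^3/g$, and for $\ell=7$ we have $j=(1+13g+49g^2)(1+245g+2401g^2)^3/g$. Hence $f_p=\sum a_ig^i$, where $a_i\in\Z_\ell$ and $\pi(a_i)\ge12i/(\ell-1)$. By Lemma~\ref{watson}, the $n$th column of $Y_1$ has valuation at least $(5n-3)/2$, respectively $(7n-6)/4$. This proves \eqref{bounds} for $\ell=7$, and for $\ell=5$, $n=1$.

Let $\ell=7$. Then $1|D=7g+49g^2$ and $g^{-1}|D=-7g$. So the first two coordinates of $(j-748)|D$ are $-7$ modulo $7^2$ and $0$ modulo $7^3$. Hence for $p=5$ the leading minor of $Y_1$ has valuation $3$, and $Y_1$ is sharp.

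Let $\ell=5$. Then
\[
1|D=5g,\qquad g^{-1}|D=1,\qquad g^{-2}|D=-11-275g-5^5g^2.
\]
For $n\ge2$, Lemma~\ref{watson} shows that $\pi(a_id_{i,n})$ is at least $2n+1$ if $i\le-2$, and at least $2n+2$ if $i\ge1$. This completes the proof of \eqref{bounds}. Since $f_7=7^{-3}g^{-2}+\cdots$, we get $\pi((Y_1)_{2,2})=5$ for $p=7$. So $Y_1$ is sharp.

\medskip
\noindent\emph{The case $\ell=11$.} The bound in Proposition~\ref{key}(a) is nondecreasing in $r$. It is therefore valid in every parameter, and in particular for the coordinates with respect to the $e_n$. This gives
\[
\pi(c_{i,n})\ge r_n-1-\left\lfloor\frac{r_n+r_i}{12}\right\rfloor,\qquad
\pi(d_{i,n})\ge r_n-1-\left\lfloor\frac{r_n+r_i+6}{12}\right\rfloor.
\]
The second bound also holds for $Y_1$, with $r_i$ replaced by $0$. These inequalities imply \eqref{bounds}.

If $11^2\mid c_{1,1}$, then $e_1|U$ is $2$-small. If the leading minor of $C$ of order $2$ is divisible by $11^4$, then some combination $f$ of $e_1,e_2$ with $\bar f\ne0$ satisfies $f|U\equiv11^2a\,e_1\pmod{11^3}$ for some $a$. In that case $f|U$ is $3$-small. Both possibilities contradict Corollary~\ref{Uinj}, so $C$ is sharp.

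Next, $\pi(d_{1,2})\ge2$ and $\pi(d_{2,1})\ge1$. We have
\[
e_1\equiv q+16q^2-3q^3-3q^4-2q^5-15q^6+\cdots\pmod{11^2},
\]
and $\varphi=q^5(1+q+2q^2+3q^3+5q^4+7q^5+\cdots)$. So the coefficient of $q$ in $e_1|D$ is $55$ modulo $11^2$, and $\pi(d_{1,1})=1$. To find $\pi(d_{2,2})$, use \eqref{res} at $s=0$ with $f=e_2$, $r=3$ and $b=9$. Modulo $11^2$ only the monomial $x^{-9}z$ contributes. By Lemma~\ref{phi}, its coefficient is a unit times the coefficient of $z$ in $(1+\beta z)^{3/2}$. The polar coefficients of higher order are divisible by $11^2$, so $\pi(d_{2,2})=1$. Hence $C'$ is sharp.

Finally, suppose that $Y_1$ is not sharp for $p=5$. As above, $(j+c)|D$ is then $3$-small for some $c\in\Z_{11}$. Corollary~\ref{drop} with $\nu=0$ and $r=3$ produces an element of $M^!_{-16}$ with a simple pole at infinity. Multiplying it by $\Delta$ gives a nonzero holomorphic form of weight $-4$, which is impossible.

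Lemma~\ref{minors} now completes the proof of Theorem~\ref{thm}.\qed

\end{document}
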